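# On the resolution rank of mixed-level supersaturated designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supersaturated design (SSD) can identify every set of $s$ active factors exactly when the main effects of every $2s$ factors are jointly estimable. The largest $r$ such that every $r$ factors are estimable is called the resolution rank. In this paper, we determine its maximum up to a bounded additive term. For two-level designs with $n$ runs and $n\le m\le n^{3/2-\varepsilon}$ factors, the maximum is $n-\log_2(m/n)+O(1)$, and we locate it among three consecutive integers when $n$ is large. For $q\ge 3$ levels and up to $n^{(q+1)/2-\varepsilon}$ factors, we locate it between two consecutive integers. A corresponding formula is proved for mixed-level SSDs. In the same range, the maximum number of factors with a given resolution rank is determined within a factor $e+o(1)$. The designs obtained are balanced, and they are asymptotically $E(f_{\mathrm{NOD}})$- and $\chi^2$-optimal when $m/n\to\infty$.

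## 1. Introduction

A supersaturated design (SSD) has more main-effect parameters than runs, and is used in the expectation that only some of its factors are active. Since the work of Booth and Cox (1962), Lin (1993) and Wu (1993), SSDs have mostly been judged by the average nonorthogonality of pairs of columns. For multi-level and mixed-level designs, the usual measures are the $E(f_{\mathrm{NOD}})$ criterion of Fang, Lin and Liu (2003) and the $\chi^2$ criterion of Yamada and Matsui (2002). Xu and Wu (2005) and Sun, Lin and Liu (2011) constructed large families of optimal designs without fully aliased columns. The latter paper closes with the concern that nonorthogonality may still prevent any method from finding the active factors.

Whether this happens is not decided by pairs of columns. Srivastava (1975) showed that, even without noise, identifying $s$ active factors requires every $2s$ factors to be estimable. Deng, Lin and Wang (1999) accordingly proposed the resolution rank as a criterion, and Gutman, Bulutoglu and White (2015) studied how many factors a design of given resolution rank can have. As far as we know, the answer for large designs has been available only through the order of magnitude of the run size, and only for unbalanced two-level designs [Bshouty and Mazzawi (2015)].

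This paper determines the run size up to an additive constant. For fixed $q$ and $2s\le m\le s^{(q+1)/2-\varepsilon}$, the least number of runs of a balanced design that identifies any $s$ active factors among $m$ factors with $q$ levels is
$$
2s(q-1)+\log_q(m/s)+O(1).
$$
The first term is the parameter count. Thus multiplying the number of candidate factors by $q$ costs about one more run. The main result, Theorem 3, covers mixed-level designs as well.

The paper is arranged as follows. Section 2 fixes the notation. Section 3 gives bounds for arbitrary designs and shows that almost all balanced designs nearly attain them. Section 4 examines the nonorthogonality of these designs. Section 5 compares the results with earlier work and states what remains open. The proofs are collected in Appendix A.

## 2. Preliminaries

Let $F(n,q_1\cdots q_m)$ denote a design with $n$ runs and $m$ factors, where factor $j$ has levels $0,\ldots,q_j-1$. We write $F(n,q^m)$ in the symmetrical case. The rows are $f_i$ and the columns are $f^j$. All designs are *balanced*: each level of factor $j$ occurs $n/q_j$ times. We assume $2\le q_j\le Q$ for a fixed $Q$, and let $m_q$ be the number of $q$-level factors. A *random design* has independent columns, each uniform among the balanced columns with the required number of levels.

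A set $S$ of factors has $d(S)=\sum_{j\in S}(q_j-1)$ degrees of freedom. The design is an SSD if $\sum_{j=1}^m(q_j-1)\ge n$. An effect vector for $S$ is an array $v=(v_{j\ell}:j\in S,\ 1\le \ell<q_j)$. We put $v_{j0}=0$ and define
$$
L_v(x)=\sum_{j\in S}v_{j,x_j}
$$
for each level combination $x$. A nonzero real $v$ is a *relation* if $L_v(f_i)$ is the same for all runs. The set $S$ is *estimable* if it has no relation. Equivalently, the intercept and the $d(S)$ indicator columns of the nonzero levels are linearly independent.

The *resolution rank* $r(F)$ is the largest $r$ such that every $r$ factors are estimable. Two different main-effect models with at most $s$ active factors each can give the same mean response exactly when some set of at most $2s$ factors is not estimable.

For mixed-level designs it is more natural to count degrees of freedom. The *deficiency* $\delta(F)$ is the least $k\ge0$ such that every $S$ with $d(S)\le n-1-k$ is estimable. For a symmetrical SSD,
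$$
r(F)=\Big\lfloor\frac{n-1-\delta(F)}{q-1}\Big\rfloor .
$$

Let $n_{ab}$ be the number of runs with levels $(a,b)$ in columns $(f^i,f^j)$, and put
$$
f_{\mathrm{NOD}}(f^i,f^j)=\sum_{a,b}\Big(n_{ab}-\frac{n}{q_iq_j}\Big)^2 .
$$
Then $E(f_{\mathrm{NOD}})$ is the average of these values over $i<j$, and $\chi^2(F)=\sum_{i<j}q_iq_jf_{\mathrm{NOD}}(f^i,f^j)/n$.

Limits are taken as $n\to\infty$, and logarithms without a base are natural. Implied constants and rates depend only on $Q$ and on the parameters declared fixed. We shall use two classical inequalities.

**Lemma 1.** (a) [Kolmogorov–Rogozin; Rogozin (1961)]. *There is an absolute constant $C$ such that independent discrete real random variables $Y_j$ satisfy*
$$
\max_zP\Big(\sum_jY_j=z\Big)\le C\Big\{\sum_j\big(1-\max_zP(Y_j=z)\big)\Big\}^{-1/2}.
$$

(b) [Cauchy–Davenport; see Tao and Vu (2006)]. *If $p$ is prime and $A\subset \mathbb F_p$ is nonempty, then the $g$-fold sumset $A+\cdots+A$ has at least $\min\{p,\ g(|A|-1)+1\}$ elements.*

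## 3. Maximum resolution rank

We first give an obstruction that is present in every design. We then estimate the probability that a fixed set of factors is not estimable, and deduce that this obstruction essentially determines the optimum.

### 3.1. Bounds for arbitrary designs

A balanced $q$-level column is constant on $k+1$ randomly chosen runs with probability
$$
\pi_q(k)=\binom{n/q-1}{k}\Big/\binom{n-1}{k}.
$$
Define
$$
\Sigma_k=\sum_{j=1}^m(q_j-1)\pi_{q_j}(k),\qquad \kappa=\max\{k\ge 0:\Sigma_k\ge n\}.
$$
The inequality $\Sigma_0\ge n$ says that the design is supersaturated, so $\kappa$ is defined for every SSD. It depends only on $n$ and the level sizes. We have $\pi_q(k)\le q^{-k}$, and $\pi_q(k)=(1-o(1))q^{-k}$ for $k=O(\log n)$. Hence, when $m$ is bounded by a fixed power of $n$,
$$
\kappa=\max_q\log_q(m_q/n)+O(1). \tag{1}
$$

**Theorem 1.** (a) *Every SSD satisfies $\delta(F)\ge\kappa-Q+2$. Every symmetrical $q$-level SSD satisfies $r(F)\le\lfloor (n-1-\kappa)/(q-1)\rfloor$.*

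(b) *Suppose that every set of at most $r$ factors of an $F(n,q^m)$ is estimable, where $r\ge1$ and $k=n-r(q-1)\ge1$. Then $m\,\pi_q(k)\le r-1$.*

**Example 1.** For $n=24$ and $q=2$, the values of $\pi_2(1),\pi_2(2),\pi_2(3)$ are $11/23$, $5/23$ and $15/161$. So designs of resolution rank $23$, $22$ and $21$ have at most $46$, $96$ and $214$ factors, respectively.

### 3.2. Estimability of a fixed set of factors

Relations among few factors can be excluded for the whole design at once.

**Lemma 2.** *Suppose that $m$ is bounded by a fixed power of $n$. With probability $1-o(1)$, every set of at most $n/\log^2n$ factors of a random design is estimable.*

The other relations require a much smaller probability, because the number of sets to be checked can be nearly $n^{n/2}$. The next theorem is the main technical result.

**Theorem 2.** *Fix $c>0$ and put $\eta=1/\log^2n$. Let $S$ be a set of factors of a random design with $cn\le d=d(S)\le n-1$, and let $N=\prod_{j\in S}q_j$. The probability that $S$ is not estimable, although all its subsets of size at most $n/\log^2n$ are estimable, is at most*
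$$
e^{o(n)}N^{-(1-\eta)(n-d)}+n^{-n/2+o(n)} .
$$

The first term corresponds to $n-d+1$ runs that agree on $S$. The second corresponds to relations with small integer coefficients.

### 3.3. Designs that nearly attain the bounds

**Theorem 3.** *Fix $\varepsilon>0$, and let $F$ be a random SSD with $m_q\le n^{(q+1)/2-\varepsilon}$ for every $q$. With probability $1-o(1)$:*

(a) *$\delta(F)\le\kappa+2Q$;*

(b) *if $F$ is symmetrical, then $\delta(F)\le\kappa+2$ for $q=2$, and $\delta(F)\le\kappa+1$ for $q\ge3$.*

By Theorem 1 and (1), the minimum deficiency over all mixed-level designs in this range is therefore
$$
\max_q\log_q(m_q/n)+O(1).
$$
Let $r_q^*(n,m)$ be the maximum resolution rank of an $F(n,q^m)$. For large $n$, the same two theorems give
$$
n-\kappa-3\le r_2^*(n,m)\le n-\kappa-1
$$
and
$$
\Big\lfloor\frac{n-\kappa-2}{q-1}\Big\rfloor\le r_q^*(n,m)\le\Big\lfloor\frac{n-\kappa-1}{q-1}\Big\rfloor\qquad(q\ge3).
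$$
The last two bounds coincide unless $q-1$ divides $n-\kappa-1$.

Let $M_q(n,r)$ be the largest $m$ for which some $F(n,q^m)$ has all its sets of at most $r$ factors estimable.

**Corollary 1.** *Fix $q$ and $\varepsilon>0$. Suppose that $q\mid n$, $k=n-r(q-1)\ge1$ and $q^k\le n^{(q-1)/2-\varepsilon}$. Then*
$$
(e^{-1}-o(1))\,r\,q^{k}\le M_q(n,r)\le(1+o(1))\,r\,q^{k}.
$$

**Corollary 2.** *Fix $q$ and $\varepsilon>0$, and let $s\to\infty$ with $2s\le m\le s^{(q+1)/2-\varepsilon}$. The least $n$ for which some $F(n,q^m)$ identifies every model with at most $s$ active factors is $2s(q-1)+\log_q(m/s)+O(1)$.*

**Example 2.** Take $m=5n$ two-level factors, with $n$ large. Then $\kappa=2$, so the resolution rank is at most $n-3$. Since $16/e>5$, Corollary 1 with $k=4$ gives a design of resolution rank at least $n-4$.

**Example 3.** Let $n$ be a large odd multiple of $3$, and let $1.6n\le m\le4.9n$. Corollary 1 with $k=1$ rules out resolution rank $(n-1)/2$. With $k=3$, it gives designs with more than $4.9n$ factors. Hence $r_3^*(n,m)=(n-3)/2$ exactly.

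### 3.4. Designs with more factors

For every polynomial number of factors, the maximum is determined within a factor of two.

**Theorem 4.** *Fix $q$ and $a>0$, and let $q\mid n$ and $m=n^{1+a+o(1)}$. Then*
$$
\frac{(1-o(1))\,n}{\max\{q-1,\,2a\}}\le r_q^*(n,m)\le\frac{(1+o(1))\,n}{\max\{q-1,\,a\}} .
$$

In particular, the conclusion of Theorem 3 is false for $m\ge n^{q+\varepsilon}$, so a restriction on $m$ is necessary.

## 4. Nonorthogonality of the designs obtained

Optimality under the pairwise criteria does not imply a large resolution rank.

**Example 4.** Sun, Lin and Liu (2011) use Kronecker sums $F_0\oplus D'$, where $F_0$ is a $q$-level design and $D$ is a difference matrix with $b$ columns. Fix a column $f$ of $F_0$. A main-effect contrast of any column of $f\oplus D'$ is a function of the level of $f$ and of the row of $D'$, and it sums to zero over the levels of $f$. All these contrasts lie in a space of dimension $b(q-1)$. Thus the resolution rank is at most $b$ whenever $D$ has more than $b$ rows.

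Their Corollary 1 gives optimal designs with $n=bq^t$ runs and $b<q$. These have resolution rank less than $q$ for every $t$. With the same numbers of runs and factors, Theorem 3 gives resolution rank $n/(q-1)-O(1)$.

Conversely, a large resolution rank costs little in terms of the pairwise criteria.

**Theorem 5.** *Under the assumptions of Theorem 3, the design $F$ also has the following properties with probability $1-o(1)$:*

(a) *it has no fully aliased columns, and $\max_{i<j}f_{\mathrm{NOD}}(f^i,f^j)=O(n\log n)$;*

(b) *if $m/n\to\infty$, then $E(f_{\mathrm{NOD}})$ and $\chi^2(F)$ are both within a factor $1+o(1)$ of their minimum values over all designs with the same parameters.*

## 5. Discussion and concluding remarks

The results are compared with earlier work below.

(a) Chen and Lin (1998) studied the identifiability of two-level SSDs. Deng, Lin and Wang (1999) introduced the resolution rank, gave an upper bound for it, and observed that $E(s^2)$ is in general inadequate as a measure of quality. Corollary 1 answers the extremal question of Gutman, Bulutoglu and White (2015) within a factor $e+o(1)$ for designs of small deficiency. The upper bounds in Theorem 1 come from a simple averaging argument. The main contribution here is their near attainment.

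(b) Bshouty and Mazzawi (2015) obtained $0$–$1$ matrices with $O(r+r\log(m/r)/\log r)$ rows in which every $r$ columns are independent. For $m\le r^{3/2-\varepsilon}$ this is $O(r)$ rows. The proof of Corollary 2 replaces it by $r+\log_2(m/r)+O(1)$, with balanced columns. The upper bound in Theorem 4 uses the classical coin-weighing argument of Erdős and Rényi (1963).

(c) Theorem 2 belongs to the study of singular random matrices. Kahn, Komlós and Szemerédi (1995) gave the first exponential bound for a square sign matrix. Tikhomirov (2020) found the rate $(1/2+o(1))^n$, Jain, Sah and Sawhney (2020) treated the balanced square model, and Hu, Song and Wu (2026) found the asymptotic probability. For corank $k$, the rate $(1/2+o(1))^{kn}$ is due to Jain, Sah and Sawhney (2022) for fixed $k$, and to Song and Wang (2026) for $k=o(\sqrt{\log n})$. Hunter et al. (2025) proved a bound $e^{-ckn}$ for all $k$.

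These estimates do not give Theorem 3. We need $k$ of order $\log n$ with an error of only $e^{o(n)}$, and we need the exponent $1/2$ in the second term of Theorem 2. We also have to impose balance, which has probability about $n^{-d/2}$ under independent entries.

(d) Several ideas in the proof come from that literature. Lemma 3, and the alternation of $\ell^\infty$ and $\ell^2$ estimates in Lemma 4, adapt Tikhomirov's inversion of randomness to a finite field. Counting possible relations modulo a prime follows Ferber et al. (2021), among others. The use of sumsets of frequencies in Lemma 5 goes back to Halász (1977), and the resulting gain of $n^{-1/2}$ per coordinate appears for polynomial concentration probabilities in Nguyen and Vu (2011). Here the prime is matched to each relation and may be nearly as large as the full factorial. Balance is imposed by a second Fourier variable, whose cost is recovered up to a factor $e^{o(n)}$ in the main term.

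Some questions remain. The factor $e$ in Corollary 1 comes from a union bound, and we have not removed it. For two levels, we do not know where between $n^{3/2}$ and $n^2$ factors the maximum resolution rank ceases to be $(1-o(1))n$. The designs are obtained by random sampling, and the guarantees are asymptotic. Finally, the resolution rank measures exact identifiability, and does not by itself control power in the presence of noise.

## Appendix A: Proofs

**Proof of Theorem 1.** Choose $k+1$ runs at random. The factors that are constant on these runs have expected total degrees of freedom $\Sigma_k$. Their indicator columns and the intercept lie in the space of vectors that are constant on the chosen runs, which has dimension $n-k$. So a set $S$ of such factors is not estimable if $d(S)\ge n-k$.

For (a), take $k=\kappa$ and a choice of runs for which the total is at least $n$. Adding these factors one at a time gives a set $S$ with $n-\kappa\le d(S)\le n-\kappa+Q-2$. This proves the first bound. In the symmetrical case, take $\lceil(n-\kappa)/(q-1)\rceil$ of these factors.

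For (b), some $k+1$ runs have at least $m\pi_q(k)$ constant factors, and no $r$ of these are estimable. $\square$

**Proof of Lemma 2.** Suppose that $|S|\le n/\log^2n$ and that $S$ has a relation $v$. Choose $j\in S$ with some $v_{j\ell}\ne0$. Let $U$ be the span of the intercept and the indicator columns of $S\setminus\{j\}$, so that $\dim U\le Q|S|$. The vector with entries $v_{j,f_{ij}}$, $1\le i\le n$, belongs to $U$. Its zero set is a nonempty proper union of level classes of $f^j$.

Condition on the other columns. The zero set of a vector of $U$ is determined by a basis of the coordinate functionals on $U$ that vanish at that vector. So there are at most $(n+1)^{\dim U}$ possible zero sets. A given set $Z$ is a nonempty proper union of level classes of $f^j$ only if $n/Q\le|Z|\le n-n/Q$, and then with probability at most
$$
2^Q\binom n{|Z|}^{-1}\le2^{Q-n/Q}.
$$
The number of choices of $(S,j,Z)$ is $\exp\{O(n/\log n)\}$, and the lemma follows. $\square$

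Lemmas 3–6 prepare the proof of Theorem 2. In them, $S,d,N,\eta$ are as in that theorem, and $p$ is a prime with
$$
n^3<p\le2N^{1-\eta}.
$$
Note that $2^{cn/Q}\le N\le2^d$, so $p\le2^n$. The vector $v$ is uniform on $\mathbb F_p^d$, and $x$ is a uniform level combination of $S$.

Write $\psi(y)=\exp(2\pi iy)$, and let $\|y\|$ be the Euclidean distance from $y$ to the integer lattice. For $y\in\mathbb T^d=(\mathbb R/\mathbb Z)^d$, put $y_{j0}=0$ and
$$
\phi_j(y)=\frac1{q_j}\sum_{\ell=0}^{q_j-1}\psi(y_{j\ell}),\qquad \Phi(y)=\prod_{j\in S}\phi_j(y)=E_x\,\psi(L_y(x)).
$$
Expanding $|\phi_j|^2$ and using $1-\cos2\pi t\ge8\|t\|^2$ gives
$$
|\Phi(y)|\le\exp(-8\|y\|^2/Q^2). \tag{2}
$$

Let $\mu(v)=\sum_jq_j^{-1}\sum_\ell v_{j\ell}$. For $\theta\in\mathbb T^d$, define
$$
G(v,\theta)=p\,E_x\big[1\{L_v(x)=\mu(v)\}\,\psi(L_\theta(x))\big],\qquad \lambda_p(v)=G(v,0).
$$
Then $|G(v,\theta)|\le\lambda_p(v)$.

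For $h:\mathbb F_p\to\mathbb C$, let $\bar h$ denote its average, and put
$$
\hat h(\xi)=\frac1p\sum_zh(z)\psi(\xi z/p),\qquad (T_j^\theta h)(z)=\frac1{q_j}\sum_{\ell=0}^{q_j-1}\psi(\theta_{j\ell})\,h(z-v_{j\ell}).
$$
Write $T_J^\theta=\prod_{j\in J}T_j^\theta$ and $T_J=T_J^0$. The operator $T_j^\theta$ multiplies $\hat h(\xi)$ by $\phi_j(\theta+\xi v/p)$. Moreover,
$$
|T_J^\theta h|\le T_J|h|,\qquad |T_J^\theta h|^2\le T_J|h|^2 .
$$
If $h_0$ equals $p$ at $0$ and vanishes elsewhere, then $\hat h_0\equiv1$ and $G(v,\theta)=(T_S^\theta h_0)(\mu(v))$.

**Lemma 3.** *Let $h\ge0$ be fixed, $J\subset S$, $b>0$, and let $t$ be a positive integer. If $e\,Q^t\max h<b\prod_{j\in J}q_j$, then*
$$
P\big(\max T_Jh\ge b\big)\le p\,(2Q)^n\big(Q^2n\bar h/b\big)^t .
$$

**Proof.** Label the factors in $J$ as $1,\ldots,J_0$. Put $h^{(0)}=h$ and $h^{(i)}=T_ih^{(i-1)}$. All these functions have average $\bar h$.

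Suppose that $h^{(J_0)}(z_{J_0})\ge b$. Going backward, put $z_{i-1}=z_i-v_{i\ell_i}$, where $\ell_i$ maximizes $h^{(i-1)}(z_i-v_{i\ell})$. Then
$$
h^{(i-1)}(z_{i-1})\ge h^{(i)}(z_i)\ge b .
$$
Call step $i$ *heavy* if
$$
h^{(i-1)}(z_{i-1}+v_{i\ell_i}-v_{i\ell})\ge b/(Qn)\quad\text{for some }\ell\ne\ell_i .
$$
At every other step, $h^{(i)}(z_i)\le q_i^{-1}(1+1/n)\,h^{(i-1)}(z_{i-1})$. If fewer than $t$ steps were heavy, we would get $b\le eQ^t\max h/\prod_{j\in J}q_j$, contrary to the assumption.

Now fix $z_0$, the sequence $(\ell_i)$, and a set of $t$ steps. There are at most $p\,Q^n2^n$ choices. Define the path forward by $z_i=z_{i-1}+v_{i\ell_i}$. The effects of the first $i-1$ factors determine $z_{i-1}$ and $h^{(i-1)}$, while each difference $v_{i\ell_i}-v_{i\ell}$ with $\ell\ne\ell_i$ is uniform and independent of them. By Markov's inequality, step $i$ is heavy with conditional probability at most $Q^2n\bar h/b$. Multiplying over the $t$ steps proves the lemma. $\square$

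Define
$$
\Gamma(v,\theta)=\{\xi\in\mathbb F_p:\|\theta+\xi v/p\|\le\log^3n\},\qquad
\Delta(v)=\{\xi\in\mathbb F_p:\|\xi v/p\|\le2\log^3n\}.
$$
Then $0\in\Delta(v)$, and the difference of any two elements of $\Gamma(v,\theta)$ lies in $\Delta(v)$. In particular, $|\Gamma(v,\theta)|\le|\Delta(v)|$.

**Lemma 4.** *For each fixed $\theta$, with probability at least $1-n^{-5n}$,*
$$
|G(v,\theta)|\le n^{-5}+\sum_{\xi\in\Gamma(v,\theta)}|\Phi(\theta+\xi v/p)|. \tag{3}
$$

**Proof.** Put $B=\exp(\log^5n)$ and $t=\lceil n/\log^3n\rceil$. Split $S$ into $J_1,J_2,J_3$ with $|J_2|=2t$ and $|J_3|=2Qt$, and expose the effects in this order. Each of the three steps below fails with conditional probability at most $e^{O(n)}B^{-t/2}$, which is $o(n^{-5n})$.

(i) We have $\prod_{j\in J_1}q_j\ge NQ^{-(2+2Q)t}$. Also $N^\eta$ is exponentially large in $n/\log^2n$, whereas $t=O(n/\log^3 n)$. So Lemma 3 applies to $h_0$ and $J_1$ with $b=B$. We may therefore assume that $u=T_{J_1}^\theta h_0$ satisfies $\max|u|<B$.

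The average of $|u|$ is at most $1$, so $|\hat u|\le1$ and, by Parseval's identity, $\sum_\xi|\hat u(\xi)|^2\le B$. Hence $\Gamma_0=\{\xi:|\hat u(\xi)|\ge B^{-2}\}$ has at most $B^5$ elements. Put
$$
w(z)=u(z)-\sum_{\xi\in\Gamma_0}\hat u(\xi)\psi(-\xi z/p).
$$
Then
$$
\max|w|\le2B^5,\qquad \max|\hat w|\le B^{-2},\qquad \sum_\xi|\hat w(\xi)|^2\le B .
$$

(ii) Apply the operators $T_j^\theta$, $j\in J_2$, to $w$ one at a time. Before a given step, let $\nu(\xi)$ be the squared modulus of the current Fourier coefficient. Put $\sigma=\sum_\xi\nu(\xi)$ and $\check\nu(y)=\sum_\xi\nu(\xi)\psi(\xi y/p)$. No step increases any $\nu(\xi)$, so $\nu\le B^{-4}$ throughout. The step replaces $\sigma$ by
$$
\frac{\sigma}{q_j}+\frac1{q_j^2}\sum_{\ell\ne\ell'}\psi(\theta_{j\ell}-\theta_{j\ell'})\,\check\nu(v_{j\ell}-v_{j\ell'}).
$$
For uniform $y$, we have $E|\check\nu(y)|^2=\sum_\xi\nu(\xi)^2\le B^{-4}\sigma$. If $\sigma>B^{-2}$, it follows that $|\check\nu(y)|>\sigma/4$ with probability at most $16B^{-2}$. Thus, while $\sigma>B^{-2}$, each step reduces $\sigma$ to at most $3\sigma/4$, except with conditional probability at most $16Q^2B^{-2}$.

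Only $O(\log B)<t$ reductions are needed to pass from $B$ to $B^{-2}$. So the final value exceeds $B^{-2}$ with probability at most $4^t(16Q^2B^{-2})^t$. We may therefore assume that $w_1=T_{J_2}^\theta w$ has mean square at most $B^{-2}$. It also satisfies $\max|w_1|\le2B^5$.

(iii) Apply Lemma 3 to $h=|w_1|^2$ and $J_3$, with $b=B^{-1/2}$. Its hypothesis holds because $4eQ^tB^{10}<B^{-1/2}2^{2Qt}$ for large $n$. We may therefore assume that $\max|T_{J_3}^\theta w_1|<B^{-1/4}$.

These steps show that, for every $z$,
$$
\Big|(T_S^\theta h_0)(z)-\sum_{\xi\in\Gamma_0}\Phi(\theta+\xi v/p)\,\psi(-\xi z/p)\Big|<B^{-1/4}.
$$
By (2), a term with $\xi\notin\Gamma(v,\theta)$ has modulus at most $\exp(-8\log^6n/Q^2)\le B^{-6}$. There are at most $B^5$ such terms. Taking $z=\mu(v)$ gives (3). $\square$

**Lemma 5.** *Uniformly for integers $2\le M\le2n^3$,*
$$
P\big(|\Delta(v)|\ge M\big)\le n^{o(n)}\max\Big\{\frac1p,\frac1{M\sqrt n}\Big\}^d .
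$$

**Proof.** Put $g=\lfloor\sqrt n/\log^7n\rfloor$, $R=\lceil\log n\rceil$ and $Y=\min\{p,gM/2\}$. Then $g\le Y\le n^4$. Suppose that $|\Delta(v)|\ge M$, and let $A$ be the $g$-fold sumset of $\Delta(v)$. Lemma 1(b) gives $|A|\ge Y$. By the triangle inequality,
$$
\|\xi v/p\|\le2\sqrt n/\log^4n\qquad(\xi\in A). \tag{4}
$$

We first choose a few elements of $A$ that generate a large set. Start with $W=\{0\}$, and suppose that $|W|\le Y/(2R)$. For a given $\xi$, count the solutions of
$$
w+i\xi=w'+i'\xi,\qquad w,w'\in W,\quad 0\le i<i'<R .
$$
Each quadruple $(w,w',i,i')$ determines $\xi$. So some $\xi\in A$ has at most $R^2|W|^2/(2Y)\le R|W|/4$ solutions. For this $\xi$, the set $W+\{0,\ldots,R-1\}\xi$ has at least $R|W|/2$ elements. Replace $W$ by this set and repeat.

After $\alpha=O(\log n/\log\log n)$ steps we obtain $\xi_1,\ldots,\xi_\alpha\in A$ such that
$$
W=\Big\{\sum_{b=1}^\alpha i_b\xi_b:0\le i_b<R\Big\}\quad\text{has}\quad|W|>Y/(2R).
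$$
By (4), all but $O(\alpha^3R^2n/\log^8n)=o(n)$ coordinates $y$ of $v$ satisfy $\|\xi_by/p\|\le1/(10\alpha R)$ for every $b$. These coordinates belong to
$$
K=\{y\in\mathbb F_p:\|\xi y/p\|\le1/10\ \text{ for all }\xi\in W\}.
$$
For $y\in K$, we have $|\sum_{\xi\in W}\psi(\xi y/p)|^2\ge|W|^2/2$. The sum of these squares over all $y\in\mathbb F_p$ is $p|W|$. Hence $|K|/p\le2/|W|\le4R/Y$.

There are $p^{O(\log n/\log\log n)}=n^{o(n)}$ choices of the sequence $(\xi_b)$, and at most $2^d$ choices of the exceptional coordinates. The probability in question is therefore at most
$$
n^{o(n)}(4R/Y)^{d-o(n)}=n^{o(n)}Y^{-d},
$$
which is the required bound. $\square$

Call $v\in\mathbb F_p^d$ a *relation modulo $p$* if $L_v(f_i)=\mu(v)$ for every run. Put
$$
\mathcal V_p=\big\{v:\lambda_p(v)\le\min\{4n^3,\ p\,n^{-1/2}\log^2n\}\big\},\qquad
\mathcal V_p^+=\{v\in\mathcal V_p:\lambda_p(v)\ge3\}.
$$
Both sets are invariant under multiplication by nonzero scalars.

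**Lemma 6.** *Uniformly in $p$, the expected number of relations modulo $p$ of a random design is:*

(a) *at most $n^{-n/2+o(n)}$ in $\mathcal V_p^+$;*

(b) *at most $e^{o(n)}p^{d-n+1}+n^{-n/2+o(n)}$ in $\mathcal V_p$.*

**Proof.** Take $n$ independent uniform level combinations as rows, and let $\beta$ be the probability that all columns are balanced. Conditioning on this event gives the random design on $S$.

For one $q$-level column, Stirling's formula shows that the probability of balance is asymptotic to $q^{q/2}(2\pi n)^{-(q-1)/2}$. The integral of $|\phi_j|^n$ over $\mathbb T^{q-1}$ has the same asymptotic value by Laplace's method. Indeed, $|\phi_j|=1$ only at the origin, and the covariance matrix of the $q-1$ level indicators has determinant $q^{-q}$. Therefore
$$
\beta=e^{O(n)}n^{-d/2},\qquad \int_{\mathbb T^d}|\Phi|^n=e^{o(n)}\beta. \tag{5}
$$

Detect the level counts by Fourier inversion on $\mathbb T^d$. A fixed $v$ is then a relation modulo $p$ with probability at most $\beta^{-1}p^{-n}\int|G(v,\theta)|^n\,d\theta$. So the expected number of relations in a set $\mathcal U\subset\mathcal V_p$ is at most
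$$
\beta^{-1}p^{d-n}\,E\big[1\{v\in\mathcal U\}\,|G(v,\theta)|^n\big], \tag{6}
$$
where $v$ and $\theta$ are independent and uniform. We divide the pairs $(v,\theta)$ into three classes.

(i) *Either (3) fails at $(v,\theta)$ or at $(v,0)$, or $|G(v,\theta)|\le2n^{-2}$.* By Lemma 4 and the bound $|G|\le4n^3$, these pairs contribute at most
$$
\beta^{-1}\big\{2n^{-5n}(4n^3)^n+(2n^{-2})^n\big\}\le n^{-n}
$$
to (6). For every remaining pair, $\Gamma(v,\theta)$ is nonempty and $\lambda_p(v)\le|\Delta(v)|+n^{-5}$.

(ii) *The remaining pairs with $|\Delta(v)|=1$.* Here $v\notin\mathcal V_p^+$, and $\Gamma(v,\theta)$ has a single element $\xi$. By (3), $|\Phi(\theta+\xi v/p)|>n^{-2}$, and hence
$$
|G(v,\theta)|^n\le(1+n^{-3})^n|\Phi(\theta+\xi v/p)|^n .
$$
Sum over the $p$ possible values of $\xi$, integrate over $\theta$, and use (5). The contribution is at most $e^{o(n)}p^{d-n+1}$.

(iii) *The remaining pairs with $|\Delta(v)|\ge2$.* Group them by the value of $M=\max\{2,\lceil\lambda_p(v)/2\rceil\}$. Then
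$$
M\le|\Delta(v)|,\qquad M\le2n^3,\qquad M/p\le n^{-1/2}\log^2n,\qquad |G(v,\theta)|\le2M .
$$
For fixed $v$, the set of $\theta$ with $\Gamma(v,\theta)\ne\varnothing$ is covered by $p$ balls of radius $\log^3n$. Its measure is at most
$$
p\,(2\pi e\log^6n/d)^{d/2}=n^{o(n)}\beta .
$$
By Lemma 5, the contribution for a given $M$ is at most
$$
n^{o(n)}p^{d-n}M^n\max\Big\{\frac1p,\frac1{M\sqrt n}\Big\}^d
=n^{o(n)}\Big(\frac Mp\Big)^{n-d}\max\Big\{\frac Mp,\frac1{\sqrt n}\Big\}^d
\le n^{-n/2+o(n)} .
$$
Summing over $M$ completes both parts. $\square$

**Proof of Theorem 2.** Suppose that the event in the theorem occurs. By Cramer's rule and Hadamard's inequality, $S$ has an integer relation $v$ whose entries have greatest common divisor $1$ and modulus at most $n^{n/2}$. By balance, the common value of $L_v(f_i)$ is $\mu(v)$, which is thus an integer. The reduction of $v$ is a nonzero relation modulo every prime $p>Q$.

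More than $n/\log^2n$ factors have a nonzero effect in $v$. Lemma 1(a) therefore gives
$$
0<\rho:=P_x\big(L_v(x)=\mu(v)\big)=O(n^{-1/2}\log n).
$$
Put $H_0=N^{1-\eta}$ and $H=\min\{H_0,n^3/\rho\}$, so that $H\ge n^3$.

Each nonzero value of $L_v(x)-\mu(v)$ has modulus at most $n^n$, and so has at most $n$ prime divisors larger than $n$. By the prime number theorem, the interval $(H,2H]$ contains at least $H/(2\log H)\ge H/(2n)$ primes. Thus the nonnegative quantity $\lambda_p(v)/p-\rho$ has average at most $2n^2/H$ over these primes. At least half of them satisfy
$$
\rho\le\lambda_p(v)/p\le\rho+n^3/H\le2n^3/H .
$$
For such a prime, $\lambda_p(v)\le4n^3$ and $\lambda_p(v)/p\le2\max\{\rho,n^3/H_0\}$. Hence $v$ reduces to an element of $\mathcal V_p$.

If $H<H_0$, then $\lambda_p(v)\ge H\rho=n^3$, so the reduction lies in $\mathcal V_p^+$. There are at most $2^n$ possible primes. By Lemma 6(a), this case has probability at most $n^{-n/2+o(n)}$.

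If $H=H_0$, then for at least half of the primes in $(H_0,2H_0]$ the design has at least $p-1$ relations in $\mathcal V_p$, namely the nonzero multiples of $v$. Averaging over these primes and using Lemma 6(b) bounds the probability of this case by
$$
2\max_{H_0<p\le2H_0}\frac{e^{o(n)}p^{d-n+1}+n^{-n/2+o(n)}}{p-1}\le e^{o(n)}H_0^{-(n-d)}+n^{-n/2+o(n)} .
$$
This proves the theorem. $\square$

**Proof of Theorem 3.** Let $k=\kappa+k_0$, where $k_0$ is the constant in the assertion. Then $k=O(\log n)$. Let $\mathcal S$ be the family of inclusion-maximal sets with $d(S)\le n-1-k$. It suffices to show that all of them are estimable.

Since the design is supersaturated, each $S\in\mathcal S$ has $d(S)\ge n-k-Q$. Hence $|S|\ge n/Q$ for large $n$. Also $N^{\eta(k+1)}=e^{o(n)}$ and $n-d(S)\ge k+1$. Lemma 2 and Theorem 2 give
$$
P(\delta(F)>k)\le o(1)+e^{o(n)}\sum_{S\in\mathcal S}\prod_{j\in S}q_j^{-(k+1)}+|\mathcal S|\,n^{-n/2+o(n)}. \tag{7}
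$$

To bound $|\mathcal S|$, give factor $j$ the weight $w_j=n^{\varepsilon-(q_j-1)/2}$. The assumption on $m_q$ gives $\sum_jw_j\le Qn$, so
$$
\sum_{S\in\mathcal S}\prod_{j\in S}w_j\le\prod_j(1+w_j)\le e^{Qn}.
$$
Each product on the left is at least $n^{\varepsilon n/Q-n/2}$. Therefore
$$
|\mathcal S|\le e^{Qn}\,n^{n/2-\varepsilon n/Q}, \tag{8}
$$
and the last term of (7) tends to zero.

By the definition of $\kappa$, we have $\Sigma_{\kappa+1}<n$. It follows that
$$
\sum_j(q_j-1)q_j^{-(\kappa+1)}\le(1+o(1))n .
$$
For (a), $k_0=2Q$, and the sum in (7) is at most
$$
2^{-k_0n/Q}\prod_j\big(1+q_j^{-(\kappa+1)}\big)\le4^{-n}e^{(1+o(1))n}.
$$
For (b), every $S\in\mathcal S$ has the same size $r=(1-o(1))n/(q-1)$. The sum is then
$$
\binom mr q^{-(k+1)r}\le\Big(\frac{em}{r\,q^{k+1}}\Big)^r\le\Big(\frac{e+o(1)}{q^{k_0}}\Big)^r .
$$
Since $q^{k_0}\ge3$, the sum is exponentially small in both cases. $\square$

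**Proof of Corollary 1.** The upper bound follows from Theorem 1(b), because $k=O(\log n)$.

For the lower bound, fix $0<\gamma<e^{-1}$ and take a random design with $m=\max\{r,\lfloor(e^{-1}-\gamma)rq^k\rfloor\}$ factors. By Lemma 2 and Theorem 2, some set of $r$ factors fails to be estimable with probability at most
$$
o(1)+\binom mr\big\{e^{o(n)}q^{-kr}+n^{-n/2+o(n)}\big\}.
$$
Here $\binom mrq^{-kr}\le\max\{q^{-k},1-e\gamma\}^r$ is exponentially small. Also $m\le n^{(q+1)/2-\varepsilon}$, so the argument for (8) applies to $\binom mr$. The probability is $o(1)$, and $\gamma$ is arbitrary. $\square$

**Proof of Corollary 2.** Put $r=2s$. Choose the least $k\ge1$ such that $q^k\ge3m/r$ and $q$ divides $n=r(q-1)+k$. Then $k=\log_q(m/s)+O(1)$. Corollary 1, with $\varepsilon/2$ in place of $\varepsilon$, supplies the design.

Conversely, any suitable design has $k=n-r(q-1)\ge1$. If $k\le\log_q(m/s)$, then Theorem 1(b) gives $m\le(1+o(1))rq^k$. So $k\ge\log_q(m/s)-O(1)$ in all cases. $\square$

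**Proof of Theorem 4.** Fix $0<\gamma<1$, and put $r=\lfloor(1-\gamma)n/\max\{q-1,2a\}\rfloor$. Then
$$
\binom mr\le n^{(1-\gamma)n/2+o(n)} .
$$
Every set of $r$ factors has $n-d\ge\gamma n$, so the first term in Theorem 2 is exponentially small in $n^2$. Lemma 2 and a union bound give the lower bound.

For the upper bound, clearly $r(F)\le(n-1)/(q-1)$. Put $h=\lceil(1+\gamma)n/(2a)\rceil$, and let $z_j\in\{0,1\}^n$ be the indicator of level $1$ of factor $j$. For a uniformly chosen set $T$ of $h$ factors, each coordinate of $\sum_{j\in T}z_j$ has variance at most $h/4$. So at least half of these sums lie within distance $\sqrt{nh}$ of their mean. A ball of this radius contains at most $n^{n/2+o(n)}$ integer points, whereas
$$
\binom mh\ge n^{(1+\gamma)n/2+o(n)} .
$$
Two different sets therefore have the same sum. Their symmetric difference is not estimable, and so $r(F)<2h$. $\square$

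**Proof of Theorem 5.** (a) Two fully aliased columns are not jointly estimable, so Lemma 2 excludes them. Each count $n_{ab}$ is hypergeometric. By Hoeffding's (1963) inequality, it differs from its mean by more than $y$ with probability at most $2\exp(-2y^2/n)$. Take $y$ to be a large multiple of $\sqrt{n\log n}$ and sum over all pairs of columns and levels.

(b) Let $P_j$ be the orthogonal projection onto the contrast space of factor $j$. Then
$$
\operatorname{tr}(P_iP_j)=q_iq_jf_{\mathrm{NOD}}(f^i,f^j)/n^2 .
$$
Each of the two criteria is thus a fixed multiple of
$$
\Psi=\sum_{i\ne j}a_ia_j\operatorname{tr}(P_iP_j),
$$
with $a_j=1$ for $\chi^2$ and $a_j=1/q_j$ for $E(f_{\mathrm{NOD}})$.

Put $\tau=\sum_ja_j(q_j-1)\ge m/2$. The matrix $\sum_ja_jP_j$ has trace $\tau$ and rank at most $n-1$. By the Cauchy–Schwarz inequality, every design satisfies
$$
\Psi\ge\frac{\tau^2}{n-1}-\sum_ja_j^2(q_j-1)\ge\frac{\tau^2}{n-1}-\tau .
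$$
For a random design, $EP_j$ is $(q_j-1)/(n-1)$ times the projection orthogonal to the intercept. Hence $E\Psi\le\tau^2/(n-1)$. The nonnegative excess of $\Psi$ over the lower bound has mean at most $\tau$, which is $o(\tau^2/n)$. Markov's inequality completes the proof. $\square$
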